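\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1: }}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Hardy spaces of differential forms\\ without the doubling property}
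\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.} Let $M$ be a complete connected Riemannian manifold whose volume, measured from a single point, grows at most polynomially. We define Hardy spaces $H^p$ of differential forms on $M$ for $0<p<2$. We characterize them by a maximal functional and, when $p\leq1$, by atoms and by molecules. The constants depend on $M$ only through the exponent of growth, and the Riesz transform is bounded on $H^p$. When the measure is doubling, the spaces are those of Auscher, McIntosh and Russ. The proof uses only finite propagation speed. It therefore also gives the nontangential maximal characterization for every nonnegative self-adjoint operator with Davies--Gaffney estimates on a doubling space. We show that the growth assumption, the range of $p$ and the order of the atoms are sharp.}

\medskip
\noindent{\small{\bf AMS numbers 2020:} Primary: 42B30. Secondary: 42B25, 58J05, 47A60.}

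\tableofcontents

\section{Introduction and main results}\label{intro}

The real Hardy space $H^1(\R^n)$ can be described by an area integral, by a nontangential maximal function, or by atoms. The equivalence of the first two descriptions is due to Fefferman and Stein \cite{FS}, and the tent spaces of Coifman, Meyer and Stein \cite{CMS} lead directly from the first to the third. Auscher, McIntosh and Russ \cite{AMR} carried this theory over to differential forms on a complete Riemannian manifold with doubling measure, where pointwise bounds for the heat kernel are not available. Their main theorem is the identity $H^1=H^1_{mol}=H^1_{max}$. Auscher, McIntosh and Morris \cite{AMM} later replaced molecules by atoms, with any order of cancellation larger than half the doubling exponent. They also completed the proof that $H^p\subset L^p$ for $1\leq p\leq2$.

Two restrictions have remained. The first is the doubling property. A local theory for manifolds of exponential growth was built in \cite{CMM}. Atomic Hardy spaces, not adapted to an operator, have been studied on spaces which are upper doubling and geometrically doubling in the sense of Hyt\"onen \cite{Hy}; see \cite{FLYY}. Recently Chen, Li and Yan \cite{CLY} treated functions on the manifold $\R^m\sharp(\R^n\times\mathbb S^{m-n})$. They showed that the usual cones fail there, and obtained atomic and maximal characterizations by truncating the cones in a way specific to this manifold. The Riesz transform on functions is now known to be of weak type $(1,1)$ on every complete noncompact manifold \cite{CJLL}. For forms, we know of no global Hardy space theory on a general class of non-doubling manifolds.

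The second restriction concerns the maximal function. On a doubling space, the equivalence of area integrals and atoms holds for every nonnegative self-adjoint operator with Davies--Gaffney estimates \cite{HLMMY,DL}. The maximal characterization has needed more: either a differential structure, as in \cite{AMR,HM,AS}, or pointwise Gaussian bounds, as in the theorem of Song and Yan \cite{SY1,SY2}. Whether it holds without special structure is recorded as an open question in \cite[Section 5.1]{YZZ}. Our aim is to remove the first restriction, and to remove the second for self-adjoint operators.

\bigskip

Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and measure $\mu$, and let $V(x,r)=\mu(B(x,r))$. Let $D=d+d^*$ act on the space $L^2$ of square integrable forms, let $\Delta=D^2$, and let $H^2$ be the closure of the range of $D$. The assumption of \cite{AMR} is
\begin{equation}\label{D}
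V(x,\lambda r)\leq A\lambda^\kappa V(x,r)\qquad\mbox{for all }x\in M,\ r>0,\ \lambda\geq1.
\end{equation}
We only assume that, for one point $o$ and some $C,\kappa>0$,
\begin{equation}\label{P}
V(o,r)\leq Cr^\kappa\qquad\mbox{for all }r\geq1.
\end{equation}
This covers connected sums of doubling manifolds and all manifolds of finite volume. Nothing is assumed about curvature, injectivity radius or geometric doubling. The role of the volume of a ball is played by
\begin{equation}\label{W}
W(x,r)=\sup_{\lambda\geq1}\lambda^{-\kappa}V(x,\lambda r),
\end{equation}
which is finite by (\ref{P}), and comparable to $V(x,r)$ if (\ref{D}) holds.

Our quasi-norms are outer $L^p$ quasi-norms in the sense of Do and Thiele \cite{DT}. Given a section $F$ over $M\times(0,\infty)$ and a level $\tau$, one removes boxes $B\times(0,r_B]$ until the averages of what remains of $F$ are at most $\tau$. The least total cost $\sum W(B)$ replaces the measure of a level set. Averages of $t^2\Delta e^{-t^2\Delta}f$ over boxes define $H^p$. Averages of $e^{-t^2\Delta}f$ over horizontal slabs define $H^p_{max}$. Atoms and molecules of order $N$, normalized by $W$, define $H^p_{at,N}$ and $H^p_{mol,N}$. Precise definitions are given in Sections \ref{tent}, \ref{def} and \ref{mol}.

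\begin{theo}\label{main}
Assume (\ref{P}). Then $H^p=H^p_{max}$ for all $0<p<2$. If $0<p\leq1$ and $N$ is an integer with $N>\kappa(\frac1p-\frac12)$, then
\[
H^p=H^p_{at,N}=H^p_{mol,N}=H^p_{max}.
\]
The constants in the equivalences of quasi-norms depend on $M$ only through $\kappa$.
\end{theo}

Under (\ref{D}), our quasi-norms are equivalent to the $L^p$ norms of the area integral and of the maximal function of \cite{AMR} (Proposition \ref{classical}). The main theorem of \cite{AMR} is therefore the case $p=1$ of Theorem \ref{main} for doubling manifolds. The heat semigroup in $H^p_{max}$ may be replaced by the Poisson semigroup (Theorem \ref{maxchara}).

\begin{cor}\label{riesz}
Assume (\ref{P}) and let $0<p<2$. Then $H^p\cap H^2$ is dense in $H^2$, and the Riesz transform $D\Delta^{-1/2}$ is bounded on $H^p$ and from $H^p$ to $L^p$. If $1\leq p<2$, then $H^p\subset L^p$.
\end{cor}

To state the consequence for general operators, set
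\begin{align*}
\cA F(x)&=\Big(\iint_{\rho(x,y)<t}|F(y,t)|^2\,\frac{d\mu(y)}{V(y,t)}\frac{dt}t\Big)^{1/2},\\
\cN F(x)&=\sup_{\rho(x,y)<t}\Big(\frac1{V(y,t)}\int_{B(y,t)}|F(z,t)|^2\,d\mu(z)\Big)^{1/2}.
\end{align*}
An operator $L$ satisfies Davies--Gaffney estimates if $\|1_Ue^{-tL}1_{U'}\|\leq Ce^{-c\rho(U,U')^2/t}$ for all open sets $U,U'$ and all $t>0$.

\begin{theo}\label{DG}
Let $L$ be a nonnegative self-adjoint operator with Davies--Gaffney estimates on a metric measure space satisfying (\ref{D}). For $0<p<2$ and $f$ in the closure of the range of $L$,
\[
\|\cA(t^2Le^{-t^2L}f)\|_p\sim\|\cN(e^{-t^2L}f)\|_p\sim\|\cN(e^{-t\sqrt L}f)\|_p.
\]
\end{theo}

It is natural to ask whether (\ref{P}) can be dropped as well, whether one can keep $V$ in place of $W$, and whether the ranges of $p$ and $N$ can be enlarged. In the following sense, all the answers are negative.

\begin{theo}\label{sharp}
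\begin{itemize}
\item[$(a)$] Suppose that (\ref{P}) holds for no $\kappa$. Let $0<p<2$ and let $m\geq2$ be an integer. Then the only $f\in H^2$ with $\cA(t^2\Delta(I+t^2\Delta)^{-m}f)\in L^p$ is $f=0$.
\item[$(b)$] There is a manifold satisfying (\ref{P}) on which, for all $0<p\leq1$ and $N\geq1$, the quantity $\|\cA(t^2\Delta e^{-t^2\Delta}a)\|_p$ is unbounded over the $N$-atoms $a$ normalized by $V$.
\item[$(c)$] For each $n\geq3$ there is a manifold with $V(x,r)\sim r^n$ and with the following two properties. For $2\leq p<\infty$, the $H^p$ norm of \cite{AMR} does not control $\|\cN(e^{-t^2\Delta}f)\|_p$. For $0<p\leq1$ and $1\leq N\leq n(\frac1p-\frac12)$, the $N$-atoms are not bounded in $H^p$.
\end{itemize}
\end{theo}

The functionals in $(a)$, with $m$ large, are among those which define $H^p$ in \cite{AMR}. Thus polynomial growth is exactly the condition under which a Hardy space of this kind can be nonzero. Assertion $(b)$ rests on the same phenomenon as the counterexample in \cite{CLY}. Assertion $(c)$ shows in particular that the condition $N>\kappa/2$ of \cite{AMM} is optimal.

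\begin{rem}
Without (\ref{D}), our spaces may depend on $\kappa$, and their quasi-norms are not defined as $L^p(M)$ norms of pointwise functionals. We prove that $\|\cA(t^2\Delta e^{-t^2\Delta}f)\|_p\leq C\|f\|_{H^p}$ in general, but the converse only under (\ref{D}). Theorem \ref{sharp} $(a)$ does not exclude theories built on other functionals, such as the local one in \cite{CMM}.
\end{rem}

Section \ref{h2} sets up the operators and the consequences of finite propagation speed. Section \ref{tent} develops tent spaces without doubling. The Hardy spaces are defined in Section \ref{def}, and Sections \ref{mol} and \ref{max} contain the two halves of Theorem \ref{main}. The central step is Lemma \ref{energy}, an energy inequality which needs neither a differential equation nor a Whitney covering. Theorems \ref{DG} and \ref{sharp} are proved in Section \ref{appl}.

\medskip
\noindent{\bf Notation:} $1_U$ is the characteristic function of $U$. A section is supported in $U$ if it vanishes almost everywhere outside $U$. We write $a\sim b$ if $C^{-1}a\leq b\leq Ca$.

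\section{The space $H^2$ and finite propagation speed}\label{h2}

In Sections \ref{h2} to \ref{max}, except in the proof of Corollary \ref{riesz}, $M$ may be any separable metric space with a Borel measure $\mu$ which is positive and finite on balls. The space $L^2$ consists of sections of a Hermitian vector bundle over $M$.

\begin{defi}
A function $W:M\times(0,\infty)\to(0,\infty)$ is a gauge if $W\geq V$ and, for some $A\geq1$ and $\kappa>0$,
\begin{equation}\label{gauge}
W(y,s)\leq A\lambda^\kappa W(x,r)\qquad\mbox{whenever }\lambda\geq1\mbox{ and }\rho(x,y)+s\leq\lambda r.
\end{equation}
\end{defi}

This is a form of the dominating function of \cite{Hy}. The function (\ref{W}) is a gauge with $A=1$, because $B(y,\lambda's)\subset B(x,\lambda'\lambda r)$ for $\lambda'\geq1$. Under (\ref{D}), $V$ itself is a gauge. We fix a gauge. Up to the end of Section \ref{max}, constants depend only on $A$, $\kappa$, $p$ and the auxiliary parameters and functions on $\R$, unless a subscript says otherwise.

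A bounded operator $T$ on $L^2$ has \emph{propagation at most $r$} if $1_UT1_{U'}=0$ whenever $\rho(U,U')>r$. We fix a self-adjoint operator $D$ such that $\cos(tD)$ has propagation at most $|t|$ for all $t$, and we set $\Delta=D^2$ and $H^2=\overline{\mathcal R(D)}$. Even functions on $\R$ are called \emph{admissible}. If $e^{itD}$ also has propagation at most $|t|$, then all functions are called admissible. The Hodge--Dirac operator of a complete manifold is of this second kind \cite{Ch}.

\begin{lem}\label{split}
Let $\theta$ be an admissible Schwartz function.
\begin{itemize}
\item[$(a)$] If $\wh\theta$ is supported in $[-R,R]$, then $\theta(tD)$ has propagation at most $Rt$.
\item[$(b)$] One can write $\theta=\sum_{j\geq0}\theta^j$, with $\theta^j$ admissible and $\wh{\theta^j}$ supported in $[-2^j,2^j]$, so that $\|\theta^j\|_\infty\leq2^{-j\gamma}q_\gamma(\theta)$ for every $\gamma>0$. Here $q_\gamma$ is a continuous seminorm on the Schwartz space.
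\end{itemize}
\end{lem}

\begin{lem}\label{commut}
If $T$ has propagation at most $r$ and $\eta$ is a bounded real $\Lambda$-Lipschitz function, then $\|[T,\eta]\|\leq8r\Lambda\|T\|$.
\end{lem}

\pfof{Lemma \ref{split}} Assertion $(a)$ is the Fourier inversion formula. For $(b)$, multiply $\wh\theta$ by a smooth, even, dyadic partition of unity.\fin

\pfof{Lemma \ref{commut}} The argument is familiar in coarse geometry. Let $\delta=2r\Lambda$, and let $P_k$ be the multiplication by the characteristic function of $\{k\delta\leq\eta<(k+1)\delta\}$. Then $P_kTP_l=0$ if $|k-l|\geq2$. Write $\eta=\eta_0+\eta_1$, with $\eta_0=\sum_kk\delta P_k$ and $0\leq\eta_1<\delta$. We have
\[
[T,\eta_0]=\delta\sum_kP_kTP_{k+1}-\delta\sum_kP_{k+1}TP_k,
\]
and both sums have norm at most $\|T\|$ by orthogonality. Also $\|[T,\eta_1]\|\leq2\delta\|T\|$.\fin

Let $M_+=M\times(0,\infty)$ and $\cH=L^2(M_+,d\mu\,dt/t)$, and write $F_t=F(\cdot,t)$. Let $\Psi$ be the class of admissible functions $\psi$, smooth on $\R\setminus\{0\}$, such that $\psi(0)=0$ and
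\[
|z^k\psi^{(k)}(z)|\leq C_{k,\gamma}\min(|z|,|z|^{-\gamma})\qquad\mbox{for all }k\geq0,\ \gamma>0.
\]
Call $\psi$ nondegenerate if it vanishes identically on neither half-line. Set
\[
(\cQ_\psi f)_t=\psi(tD)f,\qquad \cS_\psi F=\int_0^\infty\psi(tD)F_t\,\frac{dt}t.
\]
By the spectral theorem, $\cQ_\psi:L^2\to\cH$ and $\cS_\psi:\cH\to H^2$ are bounded for $\psi\in\Psi$. We use the notation $\cQ_\psi$ for other bounded functions too.

Fix an integer $m\geq1$ and a real even function $\phi_0\neq0$ with $\wh{\phi_0}\in C_c^\infty(-\frac12,\frac12)$. Put
\begin{equation}\label{psi0}
\psi_0(z)=z^{2m}\phi_0(z),\qquad \Phi(z)=\int_{|z|}^\infty\psi_0(s)^2\,\frac{ds}s,
\end{equation}
and normalize $\phi_0$ so that $\Phi(0)=1$. Then $z\Phi'=-\psi_0^2$, and $\Phi$ is an even Schwartz function with $\wh\Phi$ supported in $[-1,1]$. Moreover $\|\cS_{\psi_0}\|\leq1$, and $\cS_{\psi_0}\cQ_{\psi_0}f=f$ for $f\in H^2$. Pairs of this type are used in \cite{Ca,SY1}.

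\section{Tent spaces without doubling}\label{tent}

\subsection{Definition and first properties}

Balls are given with their centre and radius. For $B=B(x,r)$, write $r_B=r$, $\lambda B=B(x,\lambda r)$, $W(B)=W(x,r)$ and $\wh B=B\times(0,r]$. A \emph{family} is a countable, possibly empty, set $\cB$ of balls. To include the case of a bounded gauge, we also allow $M$ itself to belong to a family, with $\wh M=M_+$, $\lambda M=M$ and $W(M)=\sup W$. Set
\[
W(\cB)=\sum_{B\in\cB}W(B),\qquad \wh\cB=\bigcup_{B\in\cB}\wh B,\qquad F^\cB=F1_{M_+\setminus\wh\cB}.
\]
By (\ref{gauge}), $W(\lambda\cB)\leq A\lambda^\kappa W(\cB)$ for $\lambda\geq1$. For a measurable section $F$ over $M_+$, define
\begin{align*}
\cC(F)&=\sup_B\Big(\frac1{W(B)}\int_0^{r_B}\!\!\int_B|F|^2\,d\mu\frac{dt}t\Big)^{1/2},\\
\cC_{max}(F)&=\sup_B\sup_{0<s\leq r_B}\Big(\frac1{W(B)}\int_{s/2}^s\int_B|F|^2\,d\mu\frac{dt}t\Big)^{1/2}.
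\end{align*}
The resulting bounds for integrals over balls or boxes extend to $B=M$ by monotone convergence.

\begin{defi}
For $0<p<2$, set
\[
\sigma(F,\tau)=\inf\{W(\cB);\ \cC(F^\cB)\leq\tau\},\qquad \|F\|_{T^p}^p=p\int_0^\infty\tau^{p-1}\sigma(F,\tau)\,d\tau.
\]
Define $\sigma_{max}$ and $\|F\|_{T^p_{max}}$ in the same way, with $\cC_{max}$ in place of $\cC$.
\end{defi}

Comparable gauges give equivalent quasi-norms, and $\|F\|_{T^p_{max}}\leq\|F\|_{T^p}$. The following three facts hold for both quasi-norms.

First, suppose that $|F|\leq\sum_j|F_j|$ and $\sum_j\eps_j\leq1$. Taking unions of families gives $\sigma(F,\tau)\leq\sum_j\sigma(F_j,\eps_j\tau)$, so that
\begin{equation}\label{sum}
\|F\|^p\leq\sum_j\eps_j^{-p}\|F_j\|^p.
\end{equation}

Second, fix $o\in M$ and $R\geq1$. By (\ref{gauge}) with $\lambda=3R^2$, there is $c_R>0$ such that
\begin{equation}\label{lower}
W(B)\geq c_R\qquad\mbox{whenever }\wh B\mbox{ meets }B(o,R)\times[1/R,\infty).
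\end{equation}
Since $\sigma(F,\tau)\leq\tau^{-p}\|F\|^p$, it follows that
\begin{equation}\label{local}
\|F1_{Z_R}\|_\cH\leq C_R\|F\|,\qquad\mbox{where }Z_R=B(o,R)\times[1/R,R].
\end{equation}

Third, if $\|F\|<\infty$, there are families $\cB_k$, $k\in\Z$, such that $\cC(F^{\cB_k})\leq2^k$ (respectively $\cC_{max}(F^{\cB_k})\leq2^k$) and
\begin{equation}\label{adapted}
\sum_k2^{kp}W(\cB_k)\leq C\|F\|^p.
\end{equation}
We say that these families are \emph{adapted} to $F$.

We need two covering lemmata. The second is a variant of the comparison between weighted and ordinary Hausdorff measures; see \cite[2.10.24]{Fe} and \cite{EH}.

\begin{lem}\label{vitali}
Let $\cF$ be a set of balls such that $W(\cF')\leq a$ for every disjoint subfamily $\cF'$. Then there is a family $\cB$ with $W(\cB)\leq Ca$ and $\wh B\subset\wh\cB$ for all $B\in\cF$.
\end{lem}

\begin{lem}\label{weighted}
Let $B_1,\dots,B_n$ be balls and let $c_1,\dots,c_n>0$. There are families $\cB_s$, $s>0$, such that
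\[
\Big\{\sum_ic_i1_{\wh B_i}>s\Big\}\subset\wh\cB_s,\qquad\int_0^\infty W(\cB_s)\,ds\leq C\sum_ic_iW(B_i).
\]
\end{lem}

\pfof{Lemma \ref{vitali}} Call $B'\in\cF$ a successor of $B\in\cF$ if the two balls meet and $r_{B'}>2r_B$. Along a chain of successors $B_k=B(x_k,r_k)$ we have $\rho(x_0,x_k)\leq3r_k$. If some chain is infinite, then $W(x_0,r_k)\leq CW(B_k)\leq Ca$ with $r_k\to\infty$. Hence $W(M)\leq Ca$, and we take $\cB=\{M\}$.

Otherwise, every $B_0\in\cF$ starts a chain which ends at a ball $B_k$ without successor. Let $\cF'$ be a maximal disjoint family of balls without successor. Then $B_k$ meets some $B'\in\cF'$, and $r_k\leq2r_{B'}$. Thus $\wh B_0\subset\wh{11B'}$, and we take $\cB=11\cF'$.\fin

\pfof{Lemma \ref{weighted}} Order the balls by decreasing radius. Define successively
\[
I_i=(0,h_i]\setminus\bigcup\{I_j;\ j<i,\ B_j\cap B_i\neq\emptyset\},
\]
where $h_i$ is chosen so that $I_i$ has length $c_i$. Let $\cB_s=\{3B_j;\ s\in I_j\}$. The integral bound follows at once. Suppose that $\sum c_i1_{\wh B_i}(z)>s$. The sets $I_i$ with $z\in\wh B_i$ are disjoint and have total length larger than $s$, so $h_i>s$ for one of them. Then $s\in I_j$ for some $j\leq i$ with $B_j\cap B_i\neq\emptyset$, and $z\in\wh B_i\subset\wh{3B_j}$.\fin

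\subsection{Atomic decomposition}

It is convenient to describe $T^p$ by the functional
\[
K(F,\tau)=\inf_\cB\big(W(\cB)+\tau^{-2}\|F^\cB\|_\cH^2\big).
\]

\begin{pro}\label{K}
For $0<p<2$, one has $\|F\|_{T^p}^p\sim\int_0^\infty\tau^{p-1}K(F,\tau)\,d\tau$.
\end{pro}

\pf We first show that $\sigma\leq K$, by a greedy selection as in \cite{DT,Fr}. Let $G=F^\cB\in\cH$. Suppose that $B_1,\dots,B_{n-1}$ have been chosen, and let $a_n(B)$ be the integral of $|G|^2$ over the part of $\wh B$ outside their boxes. Call $B$ eligible if $a_n(B)>\tau^2W(B)$. If no ball is eligible, stop. Otherwise choose an eligible $B_n$ for which $a_n(B_n)$ is at least half the supremum over eligible balls.

We have $\sum a_n(B_n)\leq\|G\|_\cH^2$. Hence $\cB'=\{B_n\}$ satisfies $W(\cB')\leq\tau^{-2}\|G\|_\cH^2$. If the process does not stop, then $a_n(B_n)\to0$, so no ball is eligible at every step. In both cases $\cC(G^{\cB'})\leq\tau$. Thus $\sigma(F,\tau)\leq W(\cB)+\tau^{-2}\|F^\cB\|_\cH^2$.

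Conversely, let $(\cB_k)$ be adapted to $F$. The integral of $|F|^2$ over $\wh\cB_l\setminus\wh\cB_{l+1}$ is at most $4^{l+1}W(\cB_l)$, and $F$ vanishes almost everywhere outside $\bigcup_{l\leq k}\wh\cB_l$. Therefore
\begin{equation}\label{hardy}
K(F,2^k)\leq C\sum_{l\leq k}4^{l-k}W(\cB_l).
\end{equation}
Multiply by $2^{kp}$ and sum over $k$, using $p<2$ and (\ref{adapted}).\fin

Since $K(\cdot,\tau)^{1/2}$ is Lipschitz on $\cH$, Fatou's lemma gives
\begin{equation}\label{fatou}
\|F\|_{T^p}\leq C\liminf_n\|F_n\|_{T^p}\qquad\mbox{if }F_n\to F\mbox{ in }\cH.
\end{equation}
If $F\in\cH$ is supported in a box $\wh B$, then $K(F,\tau)\leq\min(W(B),\tau^{-2}\|F\|_\cH^2)$, so that $F\in T^p$.

\begin{theo}\label{atomic}
Let $0<p\leq1$ and $F\in\cH$. Then
\[
\|F\|_{T^p}^p\sim\inf\sum_iW(B_i)^{1-p/2}\|F_i\|_\cH^p,
\]
where the infimum is over all series $F=\sum_iF_i$, convergent in $\cH$, with $F_i$ supported in the box over a ball $B_i$.
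\end{theo}

\pf Let $F\in T^p$, let $(\cB_k)$ be adapted to $F$, and put $Y_k=\wh\cB_k\setminus\bigcup_{l>k}\wh\cB_l$. Since $\sum_{l>0}W(\cB_l)<\infty$, almost every point lies in finitely many $\wh\cB_l$ with $l>0$. Hence $F=\sum_kF1_{Y_k}$. Cut $Y_k$ into disjoint pieces contained in the boxes $\wh B$, $B\in\cB_k$. The corresponding piece $G$ of $F$ satisfies $\|G\|_\cH^2\leq4^{k+1}W(B)$, so the sum in the statement is at most $C\sum_k2^{kp}W(\cB_k)$. If $B=M$, cut $G$ again along the boxes over balls $B(o,r_i)$, with $r_i$ growing so fast that the norms of the pieces are at most $2^{1-i}\|G\|_\cH$. This only changes the constant.

For the converse we may assume, by (\ref{fatou}), that the sum is finite and that $F_i\neq0$. Put $\alpha_i=\|F_i\|_\cH W(B_i)^{-1/2}$ and $\Lambda=\sum\alpha_i1_{\wh B_i}$. Since $\Lambda^p\leq\sum\alpha_i^p1_{\wh B_i}$, Lemma \ref{weighted} with $c_i=\alpha_i^p$ gives
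\[
K(F,\tau)\leq W(\cB_{\tau^p})+\tau^{-2}\iint_{0<\Lambda\leq\tau}|F|^2\,d\mu\frac{dt}t.
\]
Integration in $\tau$ yields
\[
\|F\|_{T^p}^p\leq C\sum_i\alpha_i^pW(B_i)+C\iint_{\Lambda>0}\Lambda^{p-2}|F|^2\,d\mu\frac{dt}t.
\]
By the Cauchy--Schwarz inequality, $|F|^2\leq\Lambda\sum\alpha_i^{-1}|F_i|^2$. Also $\Lambda^{p-1}\leq\alpha_i^{p-1}$ on $\wh B_i$. The last integral is thus at most $\sum\alpha_i^{p-2}\|F_i\|_\cH^2=\sum\alpha_i^pW(B_i)$. Finally, $\alpha_i^pW(B_i)=W(B_i)^{1-p/2}\|F_i\|_\cH^p$.\fin

\subsection{The main estimate}

A \emph{multiplier} is a bounded admissible function $h$, smooth on $\R\setminus\{0\}$, such that $z^kh^{(k)}(z)$ is bounded for every $k$. The next result is the counterpart of the main tent space estimate of \cite[Section 4.2]{AMR}.

\begin{theo}\label{projector}
Let $0<p<2$ and $\psi\in\Psi$. Let $h$ be a multiplier and let $\wt\psi\in C_c^\infty(\R\setminus\{0\})$ be admissible. Then $\|\cQ_\psi h(D)\cS_{\wt\psi}F\|_{T^p}\leq C\|F\|_{T^p}$ for all $F\in\cH$.
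\end{theo}

\pf The operator is given by
\[
(TF)_t=\int_0^\infty\Theta_{t,s}(sD)F_s\,\frac{ds}s,\qquad\Theta_{t,s}(z)=\psi(tz/s)\,h(z/s)\,\wt\psi(z).
\]
Every Schwartz seminorm of $\Theta_{t,s}$ is $O(\min(t/s,(s/t)^\gamma))$ for all $\gamma$. Split $\Theta_{t,s}$ by Lemma \ref{split} $(b)$. Split the integral into the regions $t\leq s$, labelled $l=0$, and $2^{l-1}s<t\leq2^ls$, $l\geq1$. This gives $T=\sum_{j,l\geq0}T_{j,l}$. By Schur's test, the norm of $T_{j,l}$ on $\cH$ is at most $\eps=C_\gamma2^{-(j+l)\gamma}$.

Let $\lambda=2^{j+l+2}$. By Lemma \ref{split} $(a)$, $T_{j,l}$ maps sections supported in $\wh\cB$ to sections supported in $\wh{\lambda\cB}$. Hence $K(T_{j,l}F,\eps\tau)\leq A\lambda^\kappa K(F,\tau)$, and Proposition \ref{K} gives
\[
\|T_{j,l}F\|_{T^p}\leq C\eps\lambda^{\kappa/p}\|F\|_{T^p}.
\]
Take $\gamma>\kappa/p+1$ and use (\ref{sum}) with the weights $2^{-j-l-2}$.\fin

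\section{Definition of Hardy spaces and first results}\label{def}

\begin{defi}
For $0<p<2$ and $f\in H^2$, set
\[
\|f\|_{H^p}=\|t^2\Delta e^{-t^2\Delta}f\|_{T^p},\qquad\|f\|_{H^p_{max}}=\|e^{-t^2\Delta}f\|_{T^p_{max}}.
\]
Let $E^p$ and $E^p_{max}$ be the subspaces of $H^2$ where these quantities are finite. Their completions are $H^p$ and $H^p_{max}$.
\end{defi}

Each identity between Hardy spaces will be proved before completion, as an equivalence of quasi-norms on $H^2$.

\begin{pro}\label{equivalent}
Let $0<p<2$ and $f\in H^2$.
\begin{itemize}
\item[$(a)$] If $\psi\in\Psi$, then $\|\cQ_\psi f\|_{T^p}\leq C\|f\|_{H^p}$. The reverse inequality holds if $\psi$ is nondegenerate.
\item[$(b)$] If $h$ is a multiplier, then $\|h(D)f\|_{H^p}\leq C\|f\|_{H^p}$.
\item[$(c)$] The space $E^p$ is dense in $H^2$.
\end{itemize}
\end{pro}

\pf Let $\xi\in\Psi$ be nondegenerate. Multiplying $\overline\xi$ by a cutoff, and by a constant on each half-line, we get an admissible $\wt\psi\in C_c^\infty(\R\setminus\{0\})$ with $\int_0^\infty(\wt\psi\xi)(\pm s)\,ds/s=1$. Then $f=\cS_{\wt\psi}\cQ_\xi f$, and Theorem \ref{projector} gives
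\[
\|\cQ_\psi h(D)f\|_{T^p}\leq C\|\cQ_\xi f\|_{T^p}.
\]
Since $z^2e^{-z^2}$ is a nondegenerate element of $\Psi$, this proves $(a)$ and $(b)$. By the same theorem, the sections $\cS_{\wt\psi}(1_{Z_R}\cQ_\xi f)$ belong to $E^p$. They converge to $f$ in $L^2$ as $R\to\infty$.\fin

For the Hodge--Dirac operator, $h(z)=\mathrm{sgn}\,z$ is a multiplier. Thus the Riesz transform $D\Delta^{-1/2}$ is bounded on $H^p$.

\section{The decomposition into atoms and molecules}\label{mol}

Let $0<p\leq1$ and fix $\eps>0$. Let $N\geq1$ be an integer such that $z^N$ is admissible; this is no restriction for the Hodge--Dirac operator. For a ball $B$, put $U_0=B$ and $U_j=2^jB\setminus2^{j-1}B$ for $j\geq1$.

\begin{defi}
A section $a=D^Nb$, with $b$ in the domain of $D^N$, is an $N$-molecule if, for some ball $B$ and all $j\geq0$,
\[
\|1_{U_j}a\|_2+r_B^{-N}\|1_{U_j}b\|_2\leq2^{-j\eps}W(2^jB)^{\frac12-\frac1p}.
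\]
It is an $N$-atom if, in addition, $a$ and $b$ are supported in $B$. Let $\|f\|_{H^p_{mol,N}}$ be the infimum of $(\sum|\lambda_i|^p)^{1/p}$ over all series $f=\sum\lambda_ia_i$ of $N$-molecules which converge in $L^2$. Define $\|f\|_{H^p_{at,N}}$ similarly with atoms. The spaces $H^p_{mol,N}$ and $H^p_{at,N}$ are the corresponding completions.
\end{defi}

For $p=\eps=1$ and $W=V$, these are the molecules of \cite{AMR}, up to a constant.

\begin{theo}\label{decompo}
If $0<p\leq1$ and $N>\kappa(\frac1p-\frac12)$, then $H^p=H^p_{at,N}=H^p_{mol,N}$.
\end{theo}

Atoms are molecules, so two inclusions remain. As in \cite{HLMMY,AMM}, we use finite propagation speed to control supports. Take $2m\geq N$ in (\ref{psi0}).

\subsection{$H^p\subset H^p_{at,N}$ for all $N$}

Let $f\in E^p$, and decompose $F=\cQ_{\psi_0}f=\sum F_i$ by Theorem \ref{atomic}. Then $f=\sum\cS_{\psi_0}F_i$ in $L^2$. With $\phi(z)=z^{2m-N}\phi_0(z)$, we have
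\[
\cS_{\psi_0}F_i=D^Nb_i,\qquad b_i=\int_0^{r_{B_i}}t^N\phi(tD)(F_i)_t\,\frac{dt}t.
\]
By Lemma \ref{split} $(a)$, both sections are supported in $2B_i$. Moreover $\|\cS_{\psi_0}F_i\|_2\leq\|F_i\|_\cH$ and, by the Cauchy--Schwarz inequality, $\|b_i\|_2\leq Cr_{B_i}^N\|F_i\|_\cH$. Hence $\cS_{\psi_0}F_i=\lambda_ia_i$, where $a_i$ is an $N$-atom and $|\lambda_i|\leq CW(B_i)^{\frac1p-\frac12}\|F_i\|_\cH$. It follows that $\sum|\lambda_i|^p\leq C\|f\|_{H^p}^p$.\fin

\subsection{$H^p_{mol,N}\subset H^p$ for $N>\kappa(\frac1p-\frac12)$}

Let $a=D^Nb$ be a molecule associated with a ball $B$ of radius $r$, and let $\psi_1(z)=z^N\psi_0(z)$. Then $\cQ_{\psi_0}a$ is the sum, in $\cH$, of the sections
\[
G_{j,0}=1_{\{t\leq r\}}\,\psi_0(tD)(1_{U_j}a),\qquad G_{j,l}=1_{\{2^{l-1}r<t\leq2^lr\}}\,t^{-N}\psi_1(tD)(1_{U_j}b),
\]
where $j\geq0$ and $l\geq1$. For all $j,l\geq0$, the section $G_{j,l}$ is supported in the box over $B_{j,l}=2^{\max(j,l)+1}B$, and
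\[
\|G_{j,l}\|_\cH\leq C2^{-lN}2^{-j\eps}W(2^jB)^{\frac12-\frac1p},\qquad W(B_{j,l})\leq C2^{l\kappa}W(2^jB).
\]
Therefore
\[
\sum_{j,l}W(B_{j,l})^{1-p/2}\|G_{j,l}\|_\cH^p\leq C\sum_{j,l}2^{-j\eps p}\,2^{l(\kappa(1-p/2)-Np)}\leq C.
\]
Theorem \ref{atomic} and Proposition \ref{equivalent} now give $\|\sum\lambda_ia_i\|_{H^p}^p\leq C\sum|\lambda_i|^p$ for finite sums of molecules. By (\ref{fatou}), this extends to series which converge in $L^2$.\fin

\section{The maximal characterization}\label{max}

Together with Theorem \ref{decompo}, the case $\varphi(z)=e^{-z^2}$ of the next result proves Theorem \ref{main}.

\begin{theo}\label{maxchara}
Let $0<p<2$. Let $\varphi$ be an even Schwartz function with $\varphi(0)=1$, or let $\varphi(z)=e^{-|z|}$. Then, for all $f\in H^2$,
\[
\|\cQ_\varphi f\|_{T^p_{max}}\sim\|f\|_{H^p}\qquad\mbox{and}\qquad\|f\|_p\leq C\|f\|_{H^p}.
\]
\end{theo}

\pfof{Corollary \ref{riesz}} In view of Proposition \ref{equivalent} and Theorem \ref{maxchara}, it remains to check that the induced map $H^p\to L^p$ is injective for $1\leq p<2$. We use the idea of \cite{AMM}. Let $(f_n)$ be a Cauchy sequence in $E^p$ which tends to $0$ in $L^p$, and put $F_n=\cQ_{\psi_0}f_n$.

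If $G$ is smooth with compact support in $M_+$, then $\cS_{\psi_0}G$ has compact support, and it is smooth by elliptic regularity. Hence $\langle F_n,G\rangle=\langle f_n,\cS_{\psi_0}G\rangle\to0$. By (\ref{local}), $F_n1_{Z_R}$ converges in $\cH$, and the limit must be $0$. Apply (\ref{fatou}) to $(F_n-F_k)1_{Z_R}$ as $k\to\infty$, and then to $F_n1_{Z_R}$ as $R\to\infty$. We obtain $\|F_n\|_{T^p}\leq C\sup_{k\geq n}\|F_n-F_k\|_{T^p}$, which tends to $0$.\fin

The proof of Theorem \ref{maxchara} occupies the next three subsections. In all of them $f\in H^2$ and $v=\cQ_\Phi f$, with $\Phi$ as in (\ref{psi0}).

\subsection{$H^p\subset H^p_{max}$}

Let $F=\cQ_{\psi_0}f$, so that $v_t=\int_t^\infty\psi_0(sD)F_s\,ds/s$. We claim that
\begin{equation}\label{easy}
\sigma_{max}(v,C\tau)\leq CK(F,\tau).
\end{equation}
Fix a family $\cB$, and put $G=F^\cB$ and $g=\cS_{\psi_0}G$. The contribution of $F-G$ to $v$ is supported in $\wh{2\cB}$. Outside this set, $v$ therefore coincides with
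\[
w_t=g-\int_0^t\psi_0(sD)G_s\,\frac{ds}s.
\]
Let $\nu(B)=\|1_Bg\|_2^2+\|1_{\wh B}G\|_\cH^2$. Finite propagation and $\|\cS_{\psi_0}\|\leq1$ give $\|1_Bw_t\|_2^2\leq2\nu(2B)$ for $t\leq r_B$.

Over disjoint balls, $\sum\nu(B)\leq2\|G\|_\cH^2$. Lemma \ref{vitali}, applied to the balls with $\nu(B)>\tau^2W(B)$, gives a family $\cB'$ with $W(\cB')\leq C\tau^{-2}\|G\|_\cH^2$. For any ball $B$, either $\wh B\subset\wh{2B}\subset\wh{\cB'}$ or $\nu(2B)\leq\tau^2W(2B)$. Thus $\cC_{max}(v^{2\cB\cup\cB'})\leq C\tau$, which proves (\ref{easy}).

Hence $\|v\|_{T^p_{max}}\leq C\|f\|_{H^p}$. Since $\varphi-\Phi\in\Psi$, Proposition \ref{equivalent} also gives
\[
\|\cQ_{\varphi-\Phi}f\|_{T^p_{max}}\leq\|\cQ_{\varphi-\Phi}f\|_{T^p}\leq C\|f\|_{H^p}.
\]
So $\|\cQ_\varphi f\|_{T^p_{max}}\leq C\|f\|_{H^p}$.\fin

\subsection{Changing the kernel}

\begin{lem}\label{kernel}
One has $\|v\|_{T^p_{max}}\leq C\|\cQ_\varphi f\|_{T^p_{max}}$.
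\end{lem}

\pf Let $u=\cQ_\varphi f$. Suppose first that $\varphi$ is a Schwartz function; we adapt the comparison of kernels in \cite{FS}. Choose an even $\chi\in C_c^\infty(\R)$, equal to $1$ near $0$ and supported in an interval where $\varphi\neq0$. Then $\Phi(z)=\sum_{l\geq0}\theta_l(z)\varphi(2^{-l}z)$, where
\[
\theta_0=\frac{\Phi\chi}\varphi,\qquad\theta_l(z)=\Phi(z)\,\frac{\chi(2^{-l}z)-\chi(2^{1-l}z)}{\varphi(2^{-l}z)}\quad(l\geq1).
\]
Every Schwartz seminorm of $\theta_l$ is $O(2^{-l\gamma})$ for all $\gamma$. By Lemma \ref{split},
\[
v=\sum_{j,l\geq0}T_{j,l}u,\qquad(T_{j,l}u)_t=\theta_l^j(tD)u_{2^{-l}t},\qquad\|\theta_l^j\|_\infty\leq C_\gamma2^{-(j+l)\gamma}.
\]
For $t\leq r_B$, the restriction of $(T_{j,l}u)_t$ to $B$ depends only on the restriction of $u_{2^{-l}t}$ to $2^{j+2}B$. Hence $\cC_{max}(T_{j,l}w)\leq C2^{j\kappa/2}\|\theta_l^j\|_\infty\cC_{max}(w)$ for any $w$. Moreover $T_{j,l}$ maps sections supported in $\wh\cB$ to sections supported in $\wh{\lambda\cB}$, with $\lambda=2^{j+l+2}$. It follows that
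\[
\|T_{j,l}u\|_{T^p_{max}}\leq C2^{j\kappa/2}\lambda^{\kappa/p}\|\theta_l^j\|_\infty\|u\|_{T^p_{max}},
\]
and we sum by (\ref{sum}).

Now let $\varphi(z)=e^{-|z|}$. There is a rapidly decreasing continuous function $\omega$ on $[1,\infty)$ with $\int\omega=1$ and $\int s^k\omega(s)\,ds=0$ for all $k\geq1$ \cite[Chapter VI, \S3.2]{St}. Then $\wt\varphi(z)=\int_1^\infty e^{-s|z|}\omega(s)\,ds$ is an even Schwartz function with $\wt\varphi(0)=1$, and $(\cQ_{\wt\varphi}f)_t=\int_1^\infty u_{st}\,\omega(s)\,ds$. If $(y,t)\notin\wh\cB$, then $(y,st)\notin\wh\cB$ for $s\geq1$. Minkowski's inequality and (\ref{gauge}) give
\[
\cC_{max}\big((\cQ_{\wt\varphi}f)^\cB\big)\leq\cC_{max}(u^\cB)\int_1^\infty(As^\kappa)^{1/2}|\omega(s)|\,ds.
\]
So $\|\cQ_{\wt\varphi}f\|_{T^p_{max}}\leq C\|u\|_{T^p_{max}}$, and the first case applies.\fin

\subsection{$H^p_{max}\subset H^p$}

Let $\psi=\Phi^2\psi_0$, a nondegenerate element of $\Psi$, and let $F=\cQ_\psi f$. The next lemma replaces the integration by parts over sawtooth regions in \cite{FS,AMR}.

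\begin{lem}\label{energy}
Let $\cB$ be a family such that $\cC_{max}(v^\cB)\leq\tau$, and let $O$ be the union of its members. Then
\[
\|F^{20\cB}\|_\cH^2\leq C\int_{M\setminus O}|f|^2\,d\mu+C\tau^2W(\cB).
\]
\end{lem}

Assume the lemma for the moment. Let $\|v\|_{T^p_{max}}<\infty$, let $(\cB_k)$ be adapted to $v$, and let $O_k$ be the union of the members of $\cB_k$. Since $v_t\to f$ in $L^2$ as $t\to0$, we have $\int_{B\setminus O_k}|f|^2\leq C4^kW(B)$ for every $B$. In particular $f$ vanishes almost everywhere outside $\bigcup_{l\leq k}O_l$, and
\[
\int_{M\setminus O_k}|f|^2\,d\mu\leq\sum_{l<k}\int_{O_l\setminus O_{l+1}}|f|^2\,d\mu\leq C\sum_{l<k}4^lW(\cB_l).
\]
Lemma \ref{energy} and Chebyshev's inequality then give
\[
K(F,2^k)+\mu\{|f|>2^k\}\leq C\sum_{l\leq k}4^{l-k}W(\cB_l).
\]
Summing as in (\ref{hardy}), we get $\|F\|_{T^p}+\|f\|_p\leq C\|v\|_{T^p_{max}}$. With Proposition \ref{equivalent} and Lemma \ref{kernel}, this completes the proof of Theorem \ref{maxchara}.

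\bigskip

\pfof{Lemma \ref{energy}} We may assume that $W(\cB)<\infty$ and that $\cB$ consists of balls $B_i=B(x_i,r_i)$. Put $g=v^\cB$.

\medskip
\noindent{\bf Step 1: a cutoff.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\zeta_i(y,t)=1-\chi\Big(\frac{\rho(y,x_i)}{10r_i}\Big)\chi\Big(\frac t{r_i}\Big),\qquad\zeta=\prod_i\zeta_i.
\]
By (\ref{lower}), the product is locally finite on $M_+$. We have $0\leq\zeta\leq1$. Also $\zeta=0$ on $10B_i\times(0,r_i]$, and $\zeta=1$ outside $\wh{20\cB}$. Each $\zeta_i$ is $C/r_i$-Lipschitz in $y$, and
\begin{equation}\label{dt}
|t\partial_t\zeta|\leq C\sum_i1_{20B_i\times[r_i,2r_i]}.
\end{equation}
All error terms will be bounded by
\[
I(t)=\sum_{i:\,t\leq2r_i}\frac t{r_i}\int_{40B_i}|g_t|^2\,d\mu.
\]
Cutting $(0,2r_i]$ into dyadic intervals and using $\cC_{max}(g)\leq\tau$, we find
\begin{equation}\label{I}
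\int_0^\infty I(t)\,\frac{dt}t\leq4\tau^2\sum_iW(40B_i)\leq C\tau^2W(\cB).
\end{equation}

\medskip
\noindent{\bf Step 2: moving operators across the cutoff.} Fix $t$, and write $\zeta$, $\zeta_i$, $v$, $g$ for their values at time $t$. Let $\theta_1,\theta_2$ be real even Schwartz functions with Fourier transforms supported in $[-3,3]$, and let $T_k=\theta_k(tD)$. We claim that
\begin{equation}\label{move}
\langle\zeta T_1v,T_2v\rangle=\langle\zeta g,T_1T_2g\rangle+O(I(t)).
\end{equation}
The section $v-g$ is supported in the union of the $B_i$ with $r_i\geq t$. This set is at distance at least $9t$ from $\{\zeta\neq0\}$. So $T_kv=T_kg$ where $\zeta\neq0$, and the left side of (\ref{move}) equals
\[
\langle\zeta T_1g,T_2g\rangle=\langle\zeta g,T_1T_2g\rangle-\langle[T_1,\zeta]g,T_2g\rangle.
\]
For the partial products of $\zeta$ we have
\[
[T_1,\zeta_1\cdots\zeta_n]=\sum_{i\leq n}\zeta_1\cdots\zeta_{i-1}\,[T_1,\zeta_i]\,\zeta_{i+1}\cdots\zeta_n.
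\]
If $t>2r_i$, then $[T_1,\zeta_i]=0$. If $t\leq2r_i$, then $1-\zeta_i$ is supported in $20B_i$ and $T_1,T_2$ have propagation at most $6r_i$. Hence
\[
[T_1,\zeta_i]=1_{27B_i}[T_1,\zeta_i]1_{27B_i},\qquad\|1_{27B_i}T_2g\|_2\leq C\|1_{40B_i}g\|_2,
\]
and $\|[T_1,\zeta_i]\|\leq Ct/r_i$ by Lemma \ref{commut}. Therefore $|\langle[T_1,\zeta_1\cdots\zeta_n]g,T_2g\rangle|\leq CI(t)$. Letting $n\to\infty$ proves (\ref{move}).

\medskip
\noindent{\bf Step 3: an energy identity.} Write $\Phi$ and $\psi_0$ for $\Phi(tD)$ and $\psi_0(tD)$, and consider
\[
Q(t)=\langle\zeta\,\Phi^2f,\Phi^3f\rangle.
\]
Since $t\partial_t\Phi=-\psi_0^2$ and $v=\Phi f$,
\[
-tQ'(t)=2\langle\zeta\psi_0^2v,\Phi^2v\rangle+3\langle\zeta\Phi v,\Phi\psi_0^2v\rangle-\langle(t\partial_t\zeta)\Phi v,\Phi^2v\rangle.
\]
The derivative $\partial_t\zeta$ vanishes where $\zeta$ does. So $v$ may be replaced by $g$ in the last term, which is then $O(I(t))$ by (\ref{dt}). In particular all three terms are absolutely integrable on compact intervals. The integrated form of the identity, which is all that we use, thus follows from the fundamental theorem of calculus in $t$ for almost every $y$, and Fubini's theorem.

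By (\ref{move}), each of the first two inner products equals $\langle\zeta g,\Phi^2\psi_0^2g\rangle+O(I(t))$. The same is true of $\langle\zeta F_t,F_t\rangle$, because $F_t=\Phi\psi_0v$. Hence
\[
5\langle\zeta F_t,F_t\rangle=-tQ'(t)+O(I(t)).
\]
Integrating and using (\ref{I}), we obtain
\[
5\int_\delta^R\!\!\int_M\zeta|F|^2\,d\mu\frac{dt}t\leq|Q(\delta)|+|Q(R)|+C\tau^2W(\cB).
\]
Since $f\in H^2$, $Q(R)\to0$ as $R\to\infty$. As $\delta\to0$, we have $\Phi(\delta D)f\to f$ in $L^2$ and $\zeta(\cdot,\delta)\to0$ pointwise on $O$. Thus $\limsup|Q(\delta)|\leq\int_{M\setminus O}|f|^2$. As $\zeta=1$ outside $\wh{20\cB}$, the lemma follows.\fin

\section{Further examples and applications}\label{appl}

\subsection{The doubling case}

For $\alpha>0$ and $0<c<1$, let $P(y,t)=B(y,ct)\times((1-c)t,(1+c)t)$. The maximal function of \cite[Section 7]{AMR} is built on
\[
F^*_{\alpha,c}(x)=\sup_{\rho(x,y)<\alpha t}\overline F(y,t),\qquad\overline F(y,t)=\Big(\frac1{tV(y,t)}\iint_{P(y,t)}|F|^2\,d\mu\,ds\Big)^{1/2}.
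\]
In $\R^n$, the identification of outer $L^p$ spaces with tent spaces is due to Fraccaroli \cite{Fr}. Here is the version that we need.

\begin{pro}\label{classical}
Let $0<p<2$. For any gauge, $\|\cA F\|_p\leq C\|F\|_{T^p}$. If (\ref{D}) holds and $W=V$, then $\|\cA F\|_p\sim\|F\|_{T^p}$ and $\|F^*_{\alpha,c}\|_p\sim\|F\|_{T^p_{max}}$.
\end{pro}

\pf Outside the union of the members of $2\cB$, we have $\cA F=\cA(F^\cB)$. Since $\|\cA G\|_2=\|G\|_\cH$, this gives $\mu\{\cA F>\tau\}\leq CK(F,\tau)$, and the first claim follows.

Now assume (\ref{D}) and $W=V$. Let $O=\{\cA F>\tau\}$. Apply Lemma \ref{vitali} to the balls with $\mu(B\cap O)>\frac12\mu(B)$, to get $\cB$ with $W(\cB)\leq C\mu(O)$. If $(y,t)\notin\wh\cB$, then at least half of $B(y,t)$ lies outside $O$. By Fubini's theorem,
\[
K(F,\tau)\leq C\mu(O)+2\tau^{-2}\int_{\cA F\leq\tau}(\cA F)^2\,d\mu.
\]
Integration in $\tau$ gives $\|F\|_{T^p}\leq C\|\cA F\|_p$.

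Next, let $\cC_{max}(F^\cB)\leq\tau$ and $\lambda=1+(\alpha+c)/(1-c)$. If $x$ lies in no member of $\lambda\cB$ and $\rho(x,y)<\alpha t$, then $P(y,t)$ misses $\wh\cB$, so $\overline F(y,t)\leq C\tau$. Hence $\mu\{F^*_{\alpha,c}>C\tau\}\leq C\sigma_{max}(F,\tau)$.

Conversely, let $O=\{F^*_{\alpha,c}>\tau\}$. If $\overline F(y,t)>\tau$, then $B(y,\alpha t)\subset O$, so that $V(y,t)\leq C\mu(O\cap B(y,t))$. Lemma \ref{vitali}, applied to these balls $B(y,t)$, gives $\cB$ with $W(\cB)\leq C\mu(O)$ and $\overline F\leq\tau$ outside $\wh\cB$. Given a ball $B$ and $s\leq r_B$, take a maximal $\frac{cs}2$-separated subset $\{(y_j,t_j)\}$ of $(B\times(\frac s2,s])\setminus\wh\cB$, for the distance $\max(\rho(y,y'),|t-t'|)$. The regions $P(y_j,t_j)$ cover this set. The sets $B(y_j,\frac{cs}4)\times(t_j-\frac{cs}4,t_j+\frac{cs}4)$ are disjoint and lie in $2B\times(0,2s)$, so $\sum V(y_j,t_j)\leq C\mu(B)$. Thus $\cC_{max}(F^\cB)\leq C\tau$, and $\sigma_{max}(F,C\tau)\leq C\mu(O)$.\fin

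So under (\ref{D}) our $H^p$, for $1\leq p<2$, is the space of \cite{AMR}. The same holds for $H^1_{max}$, because finite sums of atoms are dense in it and lie in $\mathcal R(D)$. By the embedding in Corollary \ref{riesz}, $H^1_{mol,N}$ is the space of all $\ell^1$ sums of molecules, as in \cite{AMR}.

\medskip

\pfof{Theorem \ref{DG}} Davies--Gaffney estimates imply that $\cos(t\sqrt L)$ has propagation at most $c_0|t|$ for some $c_0>0$ \cite[Section 3]{CS}. Take $D=c_0^{-1}\sqrt L$ and $W=V$. Propositions \ref{equivalent} and \ref{classical} give $\|\cA(t^2Le^{-t^2L}f)\|_p\sim\|f\|_{H^p}$.

Let $u=\cQ_\varphi f$, with $\varphi(z)=e^{-c_0^2z^2}$ or $\varphi(z)=e^{-c_0|z|}$. Theorem \ref{maxchara} applies to both, since the factor $c_0$ plays no role in its proof. We have
\[
C^{-1}u^*_{1/4,1/4}\leq\cN u\leq C\big(u^*_{1,3/4}+(t\partial_tu)^*_{1,3/4}\big).
\]
The first inequality is immediate from (\ref{D}). The second follows from
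\[
\|1_Uu_t\|_2^2\leq\frac Ct\int_t^{2t}\big(\|1_Uu_s\|_2^2+\|1_Us\partial_su_s\|_2^2\big)\,ds,\qquad U=B(y,t).
\]
Finally $t\partial_tu=\cQ_{z\varphi'}f$ with $z\varphi'\in\Psi$. Theorem \ref{maxchara} and Propositions \ref{equivalent} and \ref{classical} give $\|\cN u\|_p\sim\|f\|_{H^p}$.\fin

\subsection{The role of volume growth}

From now on $M$ is a complete connected manifold and $D=d+d^*$.

\begin{lem}\label{jensen}
If $0<p<2$ and $T>r$, then
\[
\|\cA F\|_p\geq V(o,T-r)^{\frac1p-\frac12}\,\|F1_{B(o,r)\times[T,\infty)}\|_\cH.
\]
\end{lem}

\pf We may assume that $F$ is supported in $B(o,r)\times[T,\infty)$ and that $\|F\|_\cH=1$. By concavity,
\[
\cA F(x)^p\geq\iint1_{B(y,t)}(x)\,V(y,t)^{-p/2}\,|F(y,t)|^2\,d\mu(y)\frac{dt}t.
\]
Integrate in $x$ and use $V(y,t)\geq V(o,T-r)$.\fin

\pfof{Theorem \ref{sharp} $(a)$} Let $0\neq f\in H^2$ and $F_t=t^2\Delta(I+t^2\Delta)^{-m}f$. Since $\Delta$ is essentially self-adjoint, there is a smooth form $g$, compactly supported in some $B=B(o,r)$, with $\langle f,\Delta g\rangle\neq0$. From $\langle F_t,(I+t^2\Delta)^mg\rangle=t^2\langle f,\Delta g\rangle$ we get $\|1_BF_t\|_2\geq ct^{2-2m}$ for $t\geq1$. If $\cA F\in L^p$, Lemma \ref{jensen} gives $V(o,T-r)^{\frac1p-\frac12}\leq CT^{2m-2}$ for large $T$. This is (\ref{P}).\fin

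\pfof{Theorem \ref{sharp} $(b)$} Let $M$ have dimension $n\geq2$ and two ends: the exterior of a ball in $\R^n$, and a cylinder $[0,\infty)\times\mathbb S^{n-1}$ with axial coordinate $s$. Fix $0\neq\beta\in C_c^\infty(1,2)$ and $2m\geq N$. For large $R$, let $a$ be the multiple of $\Delta^m[\beta(s/R)]$ with $\|a\|_2=R^{\frac12-\frac1p}$. It is supported in a ball $B$ of radius $R$ centred at a point with $s=3R/2$, and $\mu(B)\sim R$. By scaling, $a$ is a bounded multiple of an $N$-atom normalized by $V$. Also $\langle\Delta a,a\rangle\sim R^{-2}\|a\|_2^2$ and $\|\Delta a\|_2\sim R^{-2}\|a\|_2$.

Let $F_t=t^2\Delta e^{-t^2\Delta}a$. For $10R\leq t\leq20R$, Jensen's inequality for the spectral measure gives
\[
\langle F_t,a\rangle\geq t^2\langle\Delta a,a\rangle\exp\big(-t^2\|\Delta a\|_2^2/\langle\Delta a,a\rangle\big)\geq c\|a\|_2^2.
\]
So $\|1_BF_t\|_2\geq c\|a\|_2$. Since $\mu(9B)\geq cR^n$, Lemma \ref{jensen} yields $\|\cA F\|_p\geq cR^{(n-1)(\frac1p-\frac12)}$, which is unbounded.\fin

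\subsection{The range of $p$ and the order of the atoms}

We prove Theorem \ref{sharp} $(c)$ by attaching bulbs to $\R^n$ through thin necks, as in Cheeger's dumbbell.

\medskip
\noindent{\bf The manifold.} Let $n\geq3$, $x_j=10je_1$ and $0<\delta_j\leq\frac14$ for $j\geq1$. Let $P_j$ consist of two copies of the closed unit ball centred at $x_j$, glued along their boundaries. Remove $B(x_j,\delta_j)$ from $\R^n$ and from one sheet of $P_j$, and glue along the two spheres. Near each seam the metric is $ds^2+h(s)^2g_{\mathbb S^{n-1}}$, with $h$ positive and piecewise linear. Smoothing $h$ within a factor $2$ produces a complete manifold $M$.

The natural projection to $\R^n$ is Lipschitz, at most three-to-one, and changes volume by a bounded factor on each sheet. So $V(x,r)\leq Cr^n$. Conversely, $B(x,r)$ contains a Euclidean ball of radius $cr$ lying in a single sheet: use the sheet of $x$ for bounded $r$, and the base sheet for large $r$. Thus $V(x,r)\sim r^n$, uniformly in $(\delta_j)$.

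Let $b_j$ be the function with $\|b_j\|_2=1$ which vanishes outside $P_j$ and is constant on $P_j$, except on the annulus $\delta_j<|x-x_j|<2\delta_j$ of the punctured sheet, where it decreases linearly to $0$ at the neck. Then
\[
\|\Delta^{1/2}b_j\|_2\leq C\delta_j^{(n-2)/2},\qquad\|\Delta^{-1/2}b_j\|_2\leq C(\delta_j),
\]
where $C(\delta_j)$ does not depend on the other necks. The first bound is a direct computation. The second follows from $|\langle b_j,g\rangle|\leq C(\delta_j)\|dg\|_2$ for $g\in C_c^\infty(M)$. To see this, use the Poincar\'e inequality on the union of $P_j$ with the part of the base sheet over $B(x_j,4)$. Then use the Sobolev inequality on the half-space of the base sheet where the last coordinate exceeds $2$; this half-space is untouched and meets that union.

By Chebyshev's inequality, the spectral measure of $b_j$ for $|D|$ gives mass at most $2\cdot4^{-j}$ to the complement of
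\[
I_j=\big[2^{-j}C(\delta_j)^{-1},\,2^jC\delta_j^{(n-2)/2}\big].
\]
Choose $\delta_j$ inductively so that $\eps_j:=\max I_j$ satisfies $\eps_j\leq2^{-j}$ and, for $j\geq2$, $\eps_j\leq\frac12\min I_{j-1}$. Put $f_j=1_{I_j}(|D|)b_j$. Then $f_j\in H^2$, $\|f_j\|_2\leq1$ and $\|f_j-b_j\|_2\leq2^{1-j}$.

\medskip
\noindent{\bf The case $p\geq2$.} For $j\geq3$ and $t\leq1/(2\eps_j)$ we have $\|e^{-t^2\Delta}f_j-b_j\|_2\leq\frac12$. So $e^{-t^2\Delta}f_j$ has norm at least $\frac12$ in $L^2(P_j)$. Fix $y_j\in P_j$. For large $j$ it follows that
\[
\cN(e^{-t^2\Delta}f_j)(x)\geq c(1+\rho(x,y_j))^{-n/2}\qquad\mbox{if }\rho(x,y_j)\leq c/\eps_j,
\]
and the same bound holds for the maximal function of \cite{AMR}. Its $L^2$ norm therefore tends to infinity, and its $L^p$ norm is bounded below.

For $p\geq2$, the norm of \cite[Section 5.1]{AMR} is equivalent to $\|\cA\cQ_\psi f\|_p$, where $\psi(z)=z^{2m}e^{-z^2}$ and $2m>\frac n2+1$. We have $\|\cA\cQ_\psi f_j\|_2\leq C$ and
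\[
\|\cA\cQ_\psi f_j\|_\infty^2\leq C\int_0^\infty t^{-n}\|\psi(tD)f_j\|_2^2\,\frac{dt}t\leq C\eps_j^n.
\]
So this norm is bounded for $p=2$ and tends to $0$ for $p>2$. This proves the first property.

\medskip
\noindent{\bf The case $N\leq n(\frac1p-\frac12)$.} Let $J$ be large and $g=J^{-1/2}\sum_{j=J+1}^{2J}b_j$. Then $\|g\|_2=1$, and $g$ is supported in $B(o,r)$, where $o$ is the origin and $r=CJ$. By Lemma \ref{split} $(a)$,
\[
a=r^{n(\frac12-\frac1p)}(rD)^N\Phi(rD)g
\]
is a bounded multiple of an $N$-atom on $B(o,3r)$. Let $F=\cQ_{\psi_0}a$, $\psi_1(z)=z^N\psi_0(z)$, and
\[
q_k=\int_{2^k}^{2^{k+1}}\|\psi_1(tD)\Phi(rD)g\|_2^2\,\frac{dt}t.
\]
The section $F_t$ is supported within distance $2r+t/2$ of $o$. If $2^k\geq16r$, $t\geq2^k$ and $x\in B(o,2^{k-2})$, this support lies in $B(x,t)$. Hence
\[
\cA F(x)^2\geq c\,r^{n(1-\frac2p)}\,2^{-kn}(r/2^k)^{2N}q_k.
\]
Integrate the power $p/2$ of this bound over $B(o,2^{k-2})\setminus B(o,2^{k-3})$ and sum. Propositions \ref{equivalent} and \ref{classical} give
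\begin{equation}\label{q}
\|a\|_{H^p}^p\geq c\sum_{2^k\geq16r}(2^k/r)^{n(1-p/2)-Np}\,q_k^{p/2}\geq c\Big(\sup_kq_k\Big)^{p/2-1}\sum_{2^k\geq16r}q_k.
\end{equation}

Replacing $g$ by $g'=J^{-1/2}\sum_{j=J+1}^{2J}f_j$ changes the sequence $(q_k^{1/2})$ by $o(1)$ in $\ell^2$ as $J\to\infty$. The spectral supports $I_j$ of the $f_j$ are separated by factors of at least $2$, and $|\psi_1(z)|\leq C\min(|z|,|z|^{-1})$. So for $g'$ we have $q_k\leq C/J$. These supports lie in $(0,2^{-J}]$, and $r2^{-J}\to0$. So for $g'$ the last sum in (\ref{q}) tends to $\int_0^\infty\psi_1(s)^2\,ds/s>0$. Therefore, for $g$ too, $\sup_kq_k\to0$ while the sum stays bounded below. By (\ref{q}), $\|a\|_{H^p}\to\infty$. This completes the proof of Theorem \ref{sharp}.\fin

\end{document}
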